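# Squares from a Constant Number of Geometric Tiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Patitz, Schweller and Sheline introduced the two-handed planar geometric tile assembly model (2GAM), in which shaped tiles must slide into place without collisions. They assembled $n\times n$ squares with $O(\log\log n)$ tile types, at temperature 2, with geometry size $O(\log n\log\log n)$. We improve all three parameters at once: $O(1)$ tile types suffice, at temperature 1, with geometry size $O(\log n)$. For a constant number of tile types, this geometry size is optimal for almost all $n$. We also determine the exact tile complexity when geometry size is unrestricted: at every temperature $\tau$ and for every $n\ge 2\tau+6$, two tile types suffice and one does not. Like the earlier planar construction, ours use disconnected tiles. We prove that this is unavoidable, since connected tiles require $\Omega(\log^{1/4}n)$ types for almost all $n$.

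## 1 Introduction

Whether two rigid objects can be joined depends on more than whether they fit together. A key may match the inside of a lock perfectly and still have no way to get there. The route into place can depend on material far from the final point of contact, so motion lets a simple component inspect a large structure.

In Winfree's abstract Tile Assembly Model (aTAM) [14], a tile inspects only the glues of its neighbors. Almost every $n\times n$ square then needs $\Omega(\log n/\log\log n)$ tile types, and this is tight [1, 11]. Fu, Patitz, Schweller and Sheline [6] gave shapes to the faces of tiles. In their seeded model, the GTAM, the complexity of squares falls to $\Theta(\sqrt{\log n})$. In their two-handed model, the 2GAM, they reached $O(\log\log n)$ by making columns of tiles wiggle as they combine. Here we determine how far motion can reduce this number.

### 1.1 Overview

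We design tiles that can attach to the end of a row only after traveling along it. During the trip, the vertical offset of the moving tile records how far it has gone, and each tile it passes can block it at selected offsets. A row of $O(1)$ tile types thus acts as a lock that examines its last $O(\log n)$ tiles, which is enough to run a binary counter.

### 1.2 Results

| $n\times n$ square | Tile types | Temperature | Geometry size |
|---|---|---|---|
| aTAM [1, 11] | $\Theta(\log n/\log\log n)$ | 2 | – |
| GTAM [6] | $\Theta(\sqrt{\log n})$ | 1 | $O(\sqrt{\log n})$ |
| 2GAM [6] | $O(\log\log n)$ | 2 | $O(\log n\log\log n)$ |
| Two-handed, no geometry [12] | $O(\log^* n)$ | $16n$ | – |
| **2GAM (Thms. 3.1, 4.1)** | $O(1)$ | 1 | $\Theta(\log n)$ |
| **2GAM (Thms. 3.2, 4.2)** | exactly 2 | any $\tau\le(n-6)/2$ | $O(n)$ |
| **2GAM, connected tiles (Thm. 4.3)** | $\Omega(\log^{1/4}n)$ | any constant | any |

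*Table 1: Summary of results. Asymptotic lower bounds hold for almost all $n$.*

To our knowledge, the bound of [6] has remained the best for the 2GAM at constant temperature. Smaller tile sets are known when other resources are available. Without geometry but at a temperature that grows with $n$, Schweller [12] obtains $O(\log^*n)$ types, improving on Schweller, Winslow and Wylie [13]. Constant-size tile sets are possible with temperature changes [8], with staged mixing [4], or, for scaled shapes, with high temperature and a repulsive glue [3]. Demaine et al. [5] simulate any aTAM system by one polygonal tile that is allowed to rotate. Hader and Patitz [7] study geometric hindrance in the seeded model. Our systems have a fixed temperature of 1, a single stage, no repulsion and no rotation.

Two of our ideas come from [6]: carrying information in the relative position of two supertiles, and placing unwanted counter pieces elsewhere in the square. Binary counters, comb-shaped squares and counting lower bounds go back to Rothemund and Winfree [11]. Describing collisions by difference sets is standard in motion planning [10], and mazes of constant width were studied as a model of computation in [2].

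Some questions remain. The constant in Theorem 3.1 is large, and we do not know whether two tile types and logarithmic geometry can be achieved together. We prove no upper bound matching Theorem 4.3. Unlike [6], we give no connected three-dimensional version of our tiles.

### 1.3 Organization of this paper

Section 2 defines the model. Section 3 presents the two constructions, and Section 4 proves the lower bounds. The appendices contain the proofs of the three lemmas used in Section 3.

## 2 Model

### 2.1 Basics

Closed intervals $[a,b]$ are sets of integers. Fix $\ell,w\ge1$ and put $P=\ell+w$. A *tile type* $t$ has a glue on each side, consisting of a label and a nonnegative integer strength. It also has a set $H_t\subset\mathbb Z^2$ of *pixels*. This set consists of the *body* $[0,\ell-1]^2$ together with any subset of the four *arms*, which are the rectangles of depth $w$ standing on the sides of the body. A tile in cell $c\in\mathbb Z^2$ occupies $H_t+Pc$.

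As in [6], the *geometry size* is $\ell w$, and the ratio of $w$ to $\ell$ is unrestricted. Our constructions use $\ell=7$, so their arms are long and thin. A tile is *plain* if its arms are empty, and *connected* if $H_t$ is connected under unit steps.

A *supertile* is a finite placement of non-overlapping tiles in cells, taken up to translation. Adjacent tiles *bond* if their facing glues are equal and have positive strength. A supertile is *$\tau$-stable* if every cut of its bond graph has strength at least $\tau$.

### 2.2 The Two-Handed Geometric Tile Assembly Model

A 2GAM system is a pair $(T,\tau)$ of a finite set of tile types and a temperature. Single tiles are *producible*. The union of two producible supertiles is producible if it is $\tau$-stable and one of them can be brought into position from far away by unit translations, with no overlap of pixels at any step. A producible supertile is *terminal* if no producible supertile can attach to it.

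A system *uniquely assembles* a shape if every producible supertile can grow, by attachments, into a terminal supertile of that shape. This is the customary requirement, and it is stronger than a condition on terminal supertiles alone. The system is *directed* if it has only one terminal supertile.

Motions are reversible, so we usually describe how to withdraw one supertile from another. We often use the following fact.

**Observation 2.1.** A path that brings $\beta$ to $\alpha$ also brings any subset of the tiles of $\beta$ to any subset of the tiles of $\alpha$.

## 3 2GAM Results

**Theorem 3.1.** For every $n\ge2$ there is a directed 2GAM system $(T,1)$ that uniquely assembles the $n\times n$ square, with $|T|=O(1)$ and geometry size $O(\log n)$.

**Theorem 3.2.** For every $n\ge2$ there is a directed 2GAM system $(T,1)$ that uniquely assembles the $n\times n$ square, with $|T|=2$ and geometry size $O(n)$.

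Multiplying all strengths by $\tau$ gives both theorems at any temperature $\tau$.

### 3.1 Locks

Let $K,r\ge1$, and give each type in a set $T$ a *phase* in $\mathbb Z_r$. Consider horizontal rows $u$ and $v$ such that phases increase by one along the row $uv$. A *pair at distance $j$* is a pair $(s,t)$ of a tile of $u$ and a tile of $v$ that are $j$ cells apart in $uv$. Such pairs exist exactly for $1\le j\le J$, where $J=|u|+|v|-1$.

**Definition 3.3 (Maze).** The vertices of a *maze* are $(1,0)$ and all $(j,h)$ with $2\le j\le K+1$ and $0\le h<r$. We call $j$ the *column* and $h$ the *track*. Each column $j\le K$ has two kinds of edges, present whenever both endpoints exist:

- *gates*, joining $(j,h)$ to $(j+1,h)$;
- *doors*, joining $(j,h)$ to $(j,h+1)$.

Each edge is labeled by a subset of $T\times T$. An edge of column $j$ is *shut* if some pair at distance $j$ belongs to its label. The rows $u,v$ *pass* if edges that are not shut lead from $(1,0)$ to column $K+1$.

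**Lemma 3.4 (Locks).** Fix a maze and integers $Y\ge8(K+r)+12$, $E\ge(3|T|+1)Y$ and $P\ge2E$. The types in $T$ can be given geometries with $\ell=7$ and $w=P-7$ such that:

- **(a)** $v$ can be brought to the east end of $u$ if and only if $u,v$ pass.
- **(b)** If they pass, $v$ can be withdrawn to a northward displacement of exactly $Y$. Along the way, its westward displacement $x$ and northward displacement $y$ satisfy $0\le x\le JP+20$ and $0\le y\le Y$, with $y\ge7$ whenever $x\ge7$.
- **(c)** Every $H_t$ lies in $[-w,14]\times[0,E-1]$. Two tiles with vertical offset exactly $Y$ never overlap. This remains true for plain tiles and for tiles from other mazes with the same $Y,E,P$.

The proof is in Appendix A. We call these tiles *horizontal*. Reflecting them in the line $y=x$ gives *vertical* tiles. Both kinds are *locked*. All mazes in one construction use the same $Y,E,P$. A *run* is a maximal chain of horizontal tiles bonded east to west, or of vertical tiles bonded north to south.

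Call a tiled square $Q$ a *comb* if it satisfies the following conditions.

1. Its bond graph is a tree.
2. Its columns split into a western part with only horizontal and plain tiles, and an eastern part with only vertical and plain tiles. The rows of the western part (the *teeth*) and the columns of the eastern part are its *lines*.
3. Each locked tile is bonded to its neighbors in its line.
4. The tiles of each run come from one maze. Whenever a contiguous part of a run is split into one end tile and the rest, the two pieces pass.

**Lemma 3.5 (Completion).** At temperature 1, every proper subassembly of a comb $Q$ with a connected bond graph can be extended by a single tile of $Q$.

The proof is in Appendix C. To show that a system is directed and uniquely assembles a comb $Q$, it is therefore enough to show that every producible supertile is a subassembly of $Q$.

### 3.2 Self-assembly of an $n\times n$ square with two tile types

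*Proof of Theorem 3.2.* Take a maze with one tile type and $r=1$. Label the gate of column $K$ by $T\times T$ and all other gates by $\emptyset$. Then $u,v$ pass exactly when $|u|+|v|\le K$.

Let $b$ be the horizontal tile obtained for $K=n-1$, and let $a$ be the vertical tile obtained for $K=n$. We can take $P=O(n)$. Put one strength-1 glue on the east and west of $b$ and on the west of $a$. Put another on the north and south of $a$. Let $Q$ be a column of $n$ copies of $a$, each with a row of $n-1$ copies of $b$ on its west. This is a comb.

The glues allow only two kinds of supertile: a run of $b$'s, or a run of $a$'s with runs of $b$'s on its west. By Observation 2.1 and Lemma 3.4(a), no attachment creates a run of more than $n-1$ copies of $b$ or more than $n$ copies of $a$. So every producible supertile is a subassembly of $Q$. ∎

### 3.3 Self-assembly of an $n\times n$ square with $O(1)$ tile types and logarithmic geometry

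#### 3.3.1 High-level sketch of the construction

We replace the unary count above by a binary counter written along a line. At temperature 1 growth can start anywhere, so every fragment that forms must have a place in the square. We use a cyclic counter, all of whose fragments are genuine, and cut the cycle in two places. One arc has the length that we want. The other arc also forms, so the layout must use both.

The following values are used throughout:

- $k$: the number of counter bits, called *admissible* if $k\ge6$ and $67\nmid k$;
- $N_k=201\,k\,2^k$: the period of the counter;
- $S_k=N_k+4k+6$: the total length of the two arcs, including their ends.

**Lemma 3.6 (Rods).** Let $k$ be admissible and $2k+4\le\lambda\le S_k-2k-4$. There are two rows $A$ and $B$, called *rods*, of lengths $\lambda$ and $S_k-\lambda$, with the following properties.

- **(a)** Each rod is a run of horizontal tiles with a plain tile at each end. The four plain tiles have distinct types. The locked tiles have $O(1)$ types and come from one maze with $r=67$ and $K=2k+1$. All bonds have strength 1.
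- **(b)** The four bonds to the plain tiles use four distinct *cap* glues. Each cap glue occurs on just one locked type and one plain type.
- **(c)** Call a run *legal* if it occurs in $A$ or $B$. If two legal runs with matching end glues pass, their concatenation is legal. Conversely, if their concatenation is legal and one of them is a single tile, they pass.
- **(d)** A legal run with a cap glue at one end coincides with the corresponding end of the run of that cap's rod.

The proof is in Appendix B. Different copies of such a *rod pair* always use disjoint tile types and glues.

#### 3.3.2 Lines of a given length

Let $L$ be large. Choose the largest admissible $k$ with $2S_k\le L$, and let $k'$ be the preceding admissible value. Large consecutive admissible values satisfy $2S_{k'}\le S_k\le5S_{k'}$, and so $L<10S_k$. Hence there is an integer $f\in[1,45]$ with
$$\lambda:=L-S_k-fS_{k'}\in[S_k/4,\;3S_k/4].$$

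Take two rod pairs $(A_1,B_1)$ and $(A_2,B_2)$ with parameters $k,\lambda$. Take also $f$ rod pairs with parameter $k'$, cut anywhere. Join $A_1$, $A_2$ and all $2f$ further rods end to end, using new glues on their plain ends, to form a *stem* $X$. Call $B_1$ and $B_2$ the *bases*. Then
$$|X|+|B_i|=2\lambda+fS_{k'}+S_k-\lambda=L\qquad(i=1,2).$$
The stem and its two bases form a *kit* of length $L$.

#### 3.3.3 Completion of the square

For bounded $n$ use Theorem 3.2. Otherwise put $L=\lfloor(n-2)/2\rfloor$. Take a horizontal kit $(X^0,B^0_1,B^0_2)$ of length $n-3$. Take three vertical copies $(X^i,B^i_1,B^i_2)$, $i=1,2,3$, of one kit of length $L$.

The eastern part of $Q$ consists of the last three columns, filled as follows. Each stem stands on top of its base.

| Rows | Column $n-2$ | Column $n-1$ | Column $n$ |
|---|---|---|---|
| top $L$ rows | $X^1$ on $B^1_2$ | $X^2$ on $B^2_2$ | $X^2$ on $B^3_2$ |
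| one row | platform | platform | platform |
| $L$ rows | $X^1$ on $B^1_1$ | $X^2$ on $B^2_1$ | $X^3$ on $B^3_1$ |
| bottom one or two rows | platform | platform | platform |

Every platform cell has its own plain tile type, and each of the two platforms is bonded along a spanning tree. Each base is bonded to the platform tile below it. The top of $X^3$ is bonded to the upper platform. All these bonds use private glues. The bottom of each stem has one glue, which is shared by the tops of the bases on which it stands.

Each tooth is $X^0$ followed on the east by a base, joined in the same way. Row 1 uses $B^0_2$ and all other rows use $B^0_1$. Every tile type in column $n-2$ gets a west glue matching the east end of the base in its row. This is well defined, because these types occur in no other column and the type in row 1 occurs only once. All glues have strength 1, and all unmentioned sides have none.

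By Lemma 3.6(c), $Q$ is a comb. Every rod occurs in $Q$.

*Proof of Theorem 3.1.* We show by induction that every producible supertile is a subassembly of $Q$.

Root the bond tree of $Q$ at its southeast tile. Every other tile type has a fixed *parent side*: east in the teeth, south in the vertical kits, and as determined by the tree in the platforms. Any two matching glues join a parent side to a side that is not a parent side. Moreover, consider a glue on a non-parent side that is not one of the glues used between tiles of a run. Exactly one tile type matches it, and that type is attached to it wherever it occurs in $Q$.

Suppose two producible subassemblies of $Q$ attach. Their bonds, together with one of the new bonds, form a spanning tree of the union. If the new bond joins two runs, these runs pass, by Observation 2.1 and Lemma 3.4(a). So all runs of this tree are legal, by Lemma 3.6(c).

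Each tile has at most one parent, so the tree has a unique tile with no parent. If that tile is plain, place it at any of its occurrences in $Q$. Otherwise place its whole run at an occurrence in $Q$. Now descend the tree. A child outside its parent's run has the type forced by the glue, so it agrees with $Q$. If this child is locked, its run starts at a cap glue, and the whole run agrees with $Q$ by Lemma 3.6(d). Thus the union is a subassembly of $Q$, and Lemma 3.5 applies. The size bounds are checked next. ∎

### 3.4 Analysis of tile complexity and geometry size

The construction uses four kits, each with at most 47 rod pairs, and at most nine platform types. Each rod pair has $O(1)$ types, so $|T|=O(1)$. Every maze has $r=67$ and $K=O(\log n)$. We may therefore take $Y,E,P=O(\log n)$, and the geometry size is $7(P-7)=O(\log n)$.

## 4 Lower Bounds

"Almost all" means a set of density 1.

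### 4.1 Geometry size

**Theorem 4.1.** Fix $\tau$. For almost all $n$, every system $(T,\tau)$ of geometry size $g$ that uniquely assembles the $n\times n$ square has $|T|(g+\log|T|)=\Omega(\log n)$. In particular, $|T|=O(1)$ forces $g=\Omega(\log n)$.

*Proof.* Strengths may be capped at $\tau$, so $O(|T|(g+\log|T|))$ bits describe the system. For a small constant $c>0$, at most $\sqrt N$ systems have $|T|(g+\log|T|)\le c\log N$. Each of them uniquely assembles at most one square. ∎

### 4.2 One tile type is not enough

**Theorem 4.2.** If $n\ge2\tau+6$, no system with one tile type uniquely assembles the $n\times n$ square at temperature $\tau$.

*Proof.* Suppose one does. Let $H$ be the pixel set of the tile and put $D=H-H$. Then $D=-D$, and both coordinates of every point of $D$ have absolute value less than $2P$.

Call $\Delta\subset\mathbb Z^2$ *free* if some path of unit steps from the origin to infinity avoids $D+P\Delta$. Identifying supertiles with their sets of cells, $\beta$ can be brought to $\alpha$ exactly when $\alpha-\beta$ is free. Subsets and negatives of free sets are free.

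Two single tiles must be able to bind, so assume that horizontal bonds have strength at least $\tau$. Vertical bonds have some strength $g\ge1$. Put $m=\lceil\tau/g\rceil$, so that $n\ge2m+6$.

Every producible $\alpha$ grows into some square $Q_\alpha$. By Observation 2.1, $\alpha-z$ is free for each cell $z\in Q_\alpha\setminus\alpha$. If such a $z$ is horizontally adjacent to $\alpha$, then $\alpha\cup\{z\}$ is producible. So rows can always be extended, tile by tile, to length $n$. A row of length $n+1$ is not producible, so $\Lambda=[1,n]\times\{0\}$ is not free.

**Claim 1.** Let $\Delta_h=[1-m,m-1]\times[1,h]$. The rectangle of width $m$ and height $n$ is producible, $\Delta_{n-1}$ is free, and $\Delta_n$ is not.

Suppose the rectangle of width $m$ and height $h<n$ is producible, as it is for $h=1$. Extend its rows to obtain a rectangle $R$ of width $n$. Some producible $\beta$ attaches to $R$. It lies in the columns of $R$, entirely above or entirely below it.

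Take a maximal horizontal segment of $\beta$ in the row next to $R$. Only vertical bonds, at most one per tile, hold this segment to the rest of $\beta$, or to $R$ if it is all of $\beta$. So it has at least $m$ tiles. Observation 2.1, applied to $m$ of these tiles and the same $m$ columns of $R$, shows that $\Delta_h$ is free. Hence the rectangle of width $m$ and height $h+1$ is producible. Induction reaches height $n$. If $\Delta_n$ were free, height $n+1$ would be producible too. This proves the claim.

**Claim 2.** Some path $\gamma$ from $x=2P$ to $x=(n-2)P$ stays in $|y|<2P$ and avoids $D+P\mathbb Z^2$.

Extend the bottom row of the rectangle of Claim 1 to length $n$. The bounding box is now an $n\times n$ square $Q$. One extreme column of $Q$ misses the rectangle. Choose a cell $z$ in that column with at least three rows above it and three below it. Horizontal attachments fill $Q\setminus\{z\}$, so $(Q\setminus\{z\})-z$ is free. Hence $[1,n-1]\times[-3,3]$ is free.

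Take a path witnessing this. The set $D+P\Lambda$ lies in the box $-P<x<(n+2)P$, $|y|<2P$. Since $\Lambda$ is not free, the path meets $D+P\Lambda$ before leaving this box. It can do so only in $D+P(n,0)$, where $x>(n-2)P$. So it has a subpath $\gamma$ that crosses the region $2P\le x\le(n-2)P$, $|y|<2P$. Only cells of $[1,n-1]\times[-3,3]$ contribute obstacles to that region. This proves the claim.

Translate $\gamma$ by $P(-m-3,2)$. It still avoids $D+P\mathbb Z^2$. Since $n\ge2m+6$, it now crosses the strip $|x|\le(m+1)P$, at heights $0<y<4P$.

The set $D+P\Delta_n$ lies in $U=\{|x|<(m+1)P,\ y>-P\}$. Follow a path witnessing that $\Delta_{n-1}$ is free until it leaves $U$ or meets the translated $\gamma$. Until then it has $y<4P$, so it also avoids the obstacles from row $n$ of $\Delta_n$. If it meets $\gamma$, continue along $\gamma$ out of $U$. Thus $\Delta_n$ is free, contradicting Claim 1. ∎

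### 4.3 Connected tiles

**Theorem 4.3.** Fix $\tau$. For almost all $n$, every system $(T,\tau)$ of connected tiles that uniquely assembles the $n\times n$ square has $|T|=\Omega(\log^{1/4}n)$, whatever its geometry size.

*Proof.* We show that $O(|T|^4)$ bits determine which supertiles are producible. The counting argument of Theorem 4.1 then applies.

A *king's walk* may take diagonal steps as well as unit steps. If it avoids the origin, its *parity* is the number, modulo 2, of its steps between the rows $y=0$ and $y=1$ whose endpoint in row $0$ has $x>0$. For a closed walk this is the parity of its winding number about the origin. We use the standard duality of the square lattice (see [9, Ch. 2]): a finite set $O\not\ni0$ meets every unit-step path from the origin to infinity if and only if $O$ contains a closed king's walk of odd parity.

Call $H_s-H_t+Pa$, for $s,t\in T$ and $a\in\mathbb Z^2$, a *piece* with *center* $Pa$. A piece is connected, contains its center, and lies within distance less than $2P$ of it in the maximum norm. For a proposed attachment, the set $O$ of colliding displacements is a union of pieces. The types and cells of the tiles determine which triples $(s,t,a)$ occur. The attachment is geometrically possible exactly when no piece contains the origin and $O$ has no odd closed king's walk.

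For two pieces $F,F'$ avoiding the origin, consider the parities of king's walks in $F\cup F'$ from the center of $F$ to the center of $F'$. Join $F$ to $F'$ by an edge labeled with each parity that occurs, allowing $F=F'$. Then $O$ has an odd closed king's walk exactly when this graph, restricted to the pieces of $O$, has a closed walk with odd label sum. In one direction, concatenate walks. In the other, choose a piece containing each vertex of the king's walk, and insert a trip within that piece to its center and back. This does not change the parity.

Record the glues and the following information:

1. which pieces contain the origin;
2. all edges between pieces whose centers both have norm at most $10P$;
3. for all $s,t,s',t'$ and all $\|b\|_\infty\le4$, whether $H_s-H_t$ and $H_{s'}-H_{t'}+Pb$ touch, that is, intersect or contain points one king's step apart.

This takes $O(|T|^4)$ bits. Item 3 determines which pieces touch. If two pieces touch and one center has norm greater than $10P$, both lie in one of the half-planes $x>0$, $x<0$, $y>0$, $y<0$. In such a half-plane, the parity of a walk from $Pa$ to $Pa'$ depends only on $a$ and $a'$. So the record determines the whole graph, and hence every attachment. ∎

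In particular, the $O(\log\log n)$ bound of [6] also cannot be attained with connected planar tiles.

## References

1. L. Adleman, Q. Cheng, A. Goel, M.-D. Huang. Running time and program size for self-assembled squares. STOC 2001.
2. D. A. M. Barrington, C.-J. Lu, P. B. Miltersen, S. Skyum. Searching constant width mazes captures the $AC^0$ hierarchy. STACS 1998.
3. C. Chalk, A. Luchsinger, R. Schweller, T. Wylie. Self-assembly of any shape with constant tile types using high temperature. ESA 2018.
4. E. Demaine, M. Demaine, S. Fekete, M. Ishaque, E. Rafalin, R. Schweller, D. Souvaine. Staged self-assembly: nanomanufacture of arbitrary shapes with $O(1)$ glues. *Natural Computing* 7, 2008.
5. E. Demaine, M. Demaine, S. Fekete, M. Patitz, R. Schweller, A. Winslow, D. Woods. One tile to rule them all. arXiv:1212.4756.
6. B. Fu, M. Patitz, R. Schweller, R. Sheline. Self-assembly with geometric tiles. ICALP 2012; arXiv:1104.2809.
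7. D. Hader, M. Patitz. Geometric tiles and powers and limitations of geometric hindrance in self-assembly. arXiv:1903.05774.
8. M.-Y. Kao, R. Schweller. Reducing tile complexity for self-assembly through temperature programming. SODA 2006.
9. H. Kesten. *Percolation Theory for Mathematicians*. Birkhäuser, 1982.
10. T. Lozano-Pérez. Spatial planning: a configuration space approach. *IEEE Transactions on Computers* C-32, 1983.
11. P. Rothemund, E. Winfree. The program-size complexity of self-assembled squares. STOC 2000.
12. R. Schweller. Huge squares, hot tiles, tiny logs. arXiv:2612.04664.
13. R. Schweller, A. Winslow, T. Wylie. Nearly constant tile complexity for any shape in two-handed tile assembly. *Algorithmica* 81, 2019.
14. E. Winfree. *Algorithmic Self-Assembly of DNA*. PhD thesis, Caltech, 1998.

## A Details of the Locks

This appendix proves Lemma 3.4. Put $M=K+r$, and note that $P\ge8Y>200$.

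### A.1 The geometry

Every tile has the same *frame*, consisting of six parts.

| Part | Pixels |
|---|---|
| body | $[0,6]^2$ |
| ramp | $(7+i-P,\ 6-i)$ for $0\le i\le6$ |
| rail | $[16-P,-4]\times\{0\}$ |
| knob | $(-1,6)$ |
| catch | $(7,5)$, $(9,6)$, $(14,0)$ |
| rungs | $[2,4]\times\{13+8m\}$ for $0\le m<M$ |

Number the types $t_1,t_2,\dots$, and give $t_i$ a *pin* at $(0,3Yi)$.

For each type $s$, each type $t_i$ and each *level* $m\in[0,M-1]$, let $(j,h)$ be the unique pair of integers with
$$j+h=m+1,\qquad 0\le h<r,\qquad j\equiv\operatorname{phase}(t_i)-\operatorname{phase}(s)\pmod r.$$

- Give $s$ a *gate plug* at $(0,\,3Yi+14+8m)$, unless the maze has a gate from $(j,h)$ to $(j+1,h)$ whose label omits $(s,t_i)$.
- Give $s$ a *door plug* at $(6,\,3Yi+14+8m)$, unless $j>K$ or the maze has a door from $(j,h)$ to $(j,h+1)$ whose label omits $(s,t_i)$.

All heights lie in the *layers* $[3Yi,3Yi+Y-1]$ for $0\le i\le|T|$, with the frame in layer 0. Heights in one layer differ by less than $Y$, and heights in different layers differ by more than $2Y$. This proves part (c). It also shows that only pixels in the same layer collide at vertical displacements of size at most $Y$.

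### A.2 Blocked displacements

Displace $v$ by $x$ to the west and $y$ to the north. For a pair $(s,t)$ at distance $j$, pixels $p\in H_s$ and $z\in H_t$ collide exactly when
$$x=(j-1)P+\xi,\qquad \xi=P+z_1-p_1,\qquad y=p_2-z_2.$$
We then call $(x,y)$ *blocked*. At level $m$ in column $j$, we use the local coordinates $\xi=x-(j-1)P$ and $\eta=y-8m$. The vertex $(j,h)$ of the maze is assigned to column $j$ and level $m=j-1+h$.

**Displacements with $7\le y\le Y$.** In layer 0, the pixel of $s$ must belong to a rung. Rung $m$ blocks the following points.

| Part of $t$ | $\xi$ | $\eta$ |
|---|---|---|
| ramp | $[3+i,\,5+i]$ | $7+i$, for $0\le i\le6$ |
| rail | $[12,\,P-6]$ | $13$ |
| knob | $[P-5,\,P-3]$ | $7$ |
| body | $[P-4,\,P+4]$ | $[7,13]$ |
| catch | within $[P+3,\,P+12]$ | within $[7,13]$ |

Two rungs block only points already covered by the body entry of a lower rung.

In the higher layers, two plugs block only points with $y\equiv0\pmod8$ and $\xi\in\{P-6,P,P+6\}$. The pin of $s$ blocks nothing with $y>0$. Against the pin of $t$, a gate plug blocks the *gate point* $(\xi,\eta)=(P,14)$, and a door plug blocks the *door point* $(P-6,14)$. Nothing else blocks a point with $\eta=14$.

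For a pair at distance $j$, the phase difference is $j$ modulo $r$. So for $j\le\min(J,K)$ and $0\le h<r$, the gate point at level $j-1+h$ is blocked exactly when the gate from $(j,h)$ to $(j+1,h)$ is shut or absent. The same holds for the door point and the door from $(j,h)$ to $(j,h+1)$. For $2\le j\le\min(J,K)$, the door point at level $j-2$, just below track 0, is also blocked, since the plug rule assigns it track $r-1$.

```
eta=15  ######...................##########
    14  G.......................D.....G....
    13  #####....################.#########
    12  #####...###.........o.....#########
    11  #####..###................#########
    10  #####.###.................#########
     9  ########..................#########
     8  #######...................#########
     7  ######...................##########
     6  G.......................D.....G....
     5  #####....################.#########
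```

*Figure 1: Blocked displacements for $0\le\xi\le P+4$, drawn with a shortened $P$. G and D are gate and door points, and o is the point $(20,12)$. Points blocked only by the catch or by two plugs are omitted.*

**Displacements near the origin.** Define the *staircase* to be $\{(x,y):0\le x\le y\le x+1,\ y\le6\}$. Points with $x\le20$ can be blocked only by the pair at distance 1, and only through the ramp or rail of $t$.

Let $(a,b)$ be a pixel of $s$ below the rungs. Against the ramp, it blocks the points with $y-x=a+b-13$ and $b-6\le y\le b$. Against the rail, it blocks only points with $y-x\le a+b-16$. All such pixels have $a+b\le12$, except $(9,6)$ and $(14,0)$. It follows that the staircase is unblocked.

Its neighbors are blocked as follows:

- $(y-2,y)$ for $0\le y\le6$, by the pixel $(9,6)$;
- $(y+1,y)$ for $0\le y\le6$, by the pixel $(6,6)$;
- $(0,-1)$, by the pixel $(7,5)$;
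- $(-1,0)$, by the pixel $(14,0)$;
- $(5,7)$, by rung 0.

The only exit is the step from $(6,6)$ to $(6,7)$. In addition, the top row of the body of $s$, against the foot of the ramp and the rail, blocks $[7,P-4]\times\{6\}$.

### A.3 Rows that pass can be separated

Call $(\xi,\eta)=(20,12)$ the *station* of its column and level. From the origin, climb the staircase and move along straight segments through $(6,7)$ and $(20,7)$ to the station of $(1,0)$. From any station there are two routes, again made of straight segments:
$$\begin{aligned}\text{gate route: }&(20,12),\ (P-5,12),\ (P-5,14),\ (P+20,14),\ (P+20,20);\\ \text{door route: }&(20,12),\ (P-5,12),\ (P-5,14),\ (20,14),\ (20,20).\end{aligned}$$
From the station of $(j,h)$, these lead to the stations of $(j+1,h)$ and $(j,h+1)$. By Section A.2, the first can be blocked only at its gate point, and the second only at its door point.

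Suppose $u,v$ pass. Follow a path of the maze, using these routes in either direction, until it first reaches column $\min(J,K)+1$.

- If $J\le K$, we are at $x=JP+20$. Nothing blocks the way straight up to $y=Y$.
- If $J>K$, we are in column $K+1$ at level at least $K$, where no door point is blocked. Take door routes up to level $M$, then go straight up to $y=Y$.

This proves part (b). By part (c), $v$ can then slide away horizontally.

### A.4 Rows that do not pass are trapped

Suppose $u,v$ do not pass. No edge beyond column $J$ is shut, so every vertex reachable from $(1,0)$ has column $j\le\min(J,K)$. Its level $m$ is at most $M-2$, so rung $m+1$ exists. If $j\ge2$, then $m\ge1$, so rung $m-1$ exists too.

Put $\varphi(\xi)=\min(13,\xi+3)$. For $j\ge2$, define the *chamber* of the vertex, in local coordinates, as the union of
$$\{5\le\xi\le P-6,\ \ \varphi(\xi)-8<\eta<\varphi(\xi)\}\setminus\{(P-6,6)\}$$
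and the three segments
$$[1,4]\times\{6\},\qquad\{P-5\}\times[8,14],\qquad[P-4,P-1]\times\{14\}.$$

We check the boundary of a chamber.

- For $4\le\xi\le P-6$, the ramp and rail block the graphs of $\varphi$ and $\varphi-8$. A unit step changes $\eta-\varphi(\xi)$ by at most 1, so it cannot jump over either graph.
- The body entries of column $j-1$ block all points with $0\le\xi\le4$ and $\eta\in[-1,5]\cup[7,13]$. This closes the side $\xi=4$ and encloses the first segment.
- The knob blocks $(P-5,7)$ and $(P-5,15)$, and the rail blocks $(P-6,13)$.
- The body entries of column $j$ block all points with $P-4\le\xi\le P+4$ and $\eta\in[7,13]\cup[15,21]$.

So a path can leave the chamber only through the gate points $(0,6)$ and $(P,14)$, or the door points $(P-6,6)$ and $(P-6,14)$. Each of these is blocked unless it represents an edge of the maze that is not shut. In that case, its unblocked neighbors lie in the chambers of the two endpoints of the edge.

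For the vertex $(1,0)$, use the part of the chamber with $y\ge7$ together with the staircase. By the end of Section A.2, its only exits are the points $(P,14)$ and $(P-6,14)$.

Thus $v$ is confined to the finitely many chambers of reachable vertices and the points joining them. This completes the proof of part (a) and of Lemma 3.4. ∎

## B Details of the Rods

This appendix proves Lemma 3.6. We first show that a maze can enforce a simple kind of rule on words, and then describe the rods by such rules.

### B.1 From rules to mazes

Let $\Sigma$ be an alphabet whose letters have phases in $\mathbb Z_{67}$. A *rule set of range $K$* consists of:

- any number of *pair rules*, each forbidding a given letter to be followed by another given letter at a given distance of at most $K$;
- five *patterns*, each a product $\pi_0\times\dots\times\pi_d$ with $\pi_i\subseteq\Sigma$ and $5\le d\le K$.

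A word is *legal* if its phases increase by one, it violates no pair rule, and no factor (contiguous subword) belongs to a pattern.

Make one tile type for each legal two-letter word. Its west and east glues are the two letters, and its phase is that of the first letter. A run of $i$ tiles then spells a word of $i+1$ letters.

**Lemma B.1.** There is a maze with parameters $K$ and $r=67$ that has the following property for all runs $u,v$ that spell legal words and have matching end glues. If $u,v$ pass, then $uv$ spells a legal word. If $uv$ spells a legal word and $u$ or $v$ is a single tile, then $u,v$ pass.

*Proof.* Let $G_j$ be the set of pairs $(s,t)$ such that the west glue of $s$ and the east glue of $t$ are forbidden at distance $j+1$. Then $uv$ violates a pair rule exactly when, for some $j$, a pair at distance $j$ lies in $G_j$.

A *test* of length $e$ is a sequence $C_2,\dots,C_e$ of subsets of $T\times T$. It *fires* if, for every $j\in[2,e]$, some pair at distance $j$ lies in $C_j$. Assign one of three *classes* to each phase so that consecutive phases have different classes. Let $T_c$ be the set of tiles of class $c$. We use the following 33 tests.

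- For each class $c$, a *size test* has $C_2=C_3=T_c\times T$ and $C_4=(T\setminus T_c)\times T$.
- For a pattern, let $\Pi_i$ be the set of tiles with west glue in $\pi_{i-1}$ and east glue in $\pi_i$. For each pattern and each class $c$ there are two tests of length $d-1$. The *east test* has $C_j=\Pi_{d-j}\times(\Pi_d\cap T_c)$. The *west test* has $C_j=(\Pi_1\cap T_c)\times\Pi_{j+1}$.

Suppose $v$ is a single tile. The western tiles of the pairs at distances 2 and 3, if these exist, have different classes. So no size test or west test fires. An east test fires exactly when the word of $uv$ ends in a pattern, since the tiles at distances $2,\dots,d-1$ and the tile $v$ together show all of its last $d+1$ letters. This is the only place where a new occurrence of a pattern can appear.

The case where $u$ is a single tile is symmetric. Here no size test fires because all pairs have the same western tile.

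Suppose $|u|,|v|\ge2$. Number the tiles $s_1,s_2,\dots$ of $u$ and $t_1,t_2,\dots$ of $v$ outward from the joint.

- If $|u|\ge3$, the pairs $(s_2,t_1),(s_2,t_2),(s_3,t_2)$ fire a size test.
- If $|v|\ge3$, the pairs $(s_1,t_2),(s_1,t_3),(s_2,t_3)$ fire a size test.
- Otherwise $uv$ spells five letters, which is too few to contain a pattern.

It therefore suffices to build a maze that is passed exactly when no $G_j$ is met and no test fires. Order the tests by length, $e_1\le\dots\le e_{33}$. Test $i$ owns tracks $2i-2$ and $2i-1$. Label the edges as follows.

- The doors between the two tracks of test $i$, in columns $j\in[2,e_i]$, get that test's sets $C_j$.
- The door between tracks $2i-1$ and $2i$ in column 2 gets $\emptyset$.
- The gates of tracks $2i-2$ and $2i-1$ in column $e_i$ get $T\times T$.
- Every other door gets $T\times T$, and every other gate of column $j$ gets $G_j$.

If some $G_j$ is met, all gates of column $j$ are shut. If test $i$ fires, then $J\ge e_i$. A path from $(1,0)$ is then confined to the tracks $h\le2i-2$, and on each of them to the columns up to the length of the test that owns it. In both cases the rows do not pass.

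Suppose neither happens, and suppose we have reached $(2,2i-2)$, as we can for $i=1$. If $J<e_i$, this track is open all the way to column $K+1$. Otherwise some door of test $i$ is not shut. Go to it, cross it, return along track $2i-1$ to column 2, and step to $(2,2i)$. After all 33 tests we are on track 66, which is open to column $K+1$. ∎

### B.2 The counter

Define a doubly infinite word $Z$ divided into *blocks* of length $k$. Position $i=mk+p$, with $0\le p<k$, has *index* $p$ in block $m$. Bits are numbered from the least significant. The letter at this position has four components:

- the *old bit*, which is bit $p$ of $(m-1)\bmod2^k$;
- the *new bit*, which is bit $p$ of $m\bmod2^k$;
- the *color* $m\bmod3$;
- the phase $i\bmod67$.

Thus there are at most 804 letters, and $Z$ has period $N=N_k$. A factor of length at least $2k$ contains a color change and a whole block. Since $67\nmid k$, it determines its own position modulo $N$.

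Call a letter *active* if its two bits differ. A letter of $Z$ is active exactly when all new bits of lower index in its block are 0, or equivalently when all such old bits are 1.

As pair rules, forbid every pair at distance at most $k$ that does not occur in $Z$. These rules imply the following.

1. Colors advance by 0 or 1 over distances less than $k$, and by exactly 1 over distance $k$.
2. A letter just after a color change is active. A letter that follows one of the same color is active exactly when that predecessor has old bit 1 and new bit 0.
3. The new bit of a letter equals the old bit of the letter $k$ places later.
4. If an active letter of color $c$ is followed at distance less than $k$ by a letter of color $c+1$, the latter has old bit 0.

Add one pattern for each color $c$:

5. Forbid an inactive letter of color $c$ followed by $k-1$ letters none of which has both color $c+1$ and old bit 1.

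This pattern does not occur in $Z$. Indeed, an inactive letter has a new bit 1 at a lower index in its block. That bit reappears as an old bit in the next block, fewer than $k$ places after the inactive letter.

**Lemma B.2.** A word obeys these rules if and only if it is a factor of $Z$.

*Proof.* Factors of $Z$ obey the rules. Conversely, split a word that obeys them into maximal segments $u^0,u^1,\dots$ of constant color. By rule 1, each segment has length at most $k$, and each interior segment has length exactly $k$.

Put $p=k-|u^0|$, and regard $u^0$ as occupying the indices $p,\dots,k-1$ of a block. We define a $k$-bit number $V$. Its bits at indices $p$ and above are the new bits of $u^0$. For $i<p$, bit $i$ is the old bit at index $i$ of $u^1$, if that letter exists. Each remaining bit is 0 if the first letter of $u^0$ is active, and 1 otherwise.

We claim that the first letter is active exactly when all bits of $V$ below $p$ are 0. If it is active, this follows from rule 4. If it is inactive, there are two cases. Either some bit below $p$ is not supplied by $u^1$, and so equals 1, or the word has length at least $k$ and rule 5 gives a bit equal to 1.

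A letter's two bits are determined by either one of them together with its activity. So by rule 2, the bits of $u^0$ agree with the end of a block $m\equiv V\pmod{2^k}$. By the definition of $V$ and rule 3, the old bits of $u^1$ are those of block $m+1$. By rule 2, so are its new bits. Rules 3 and 2 give the same conclusion for all later segments. Finally, since $67\nmid k$, the Chinese remainder theorem lets us choose $m$ so that the colors and phases also agree. ∎

### B.3 Cutting the cycle

Put $a=\lambda-2k-3$, so that $1\le a\le N-1$. Write $Z[i,i']$ for the factor at positions $i$ through $i'$. As the last two patterns, forbid the words $Z[0,2k+1]$ and $Z[a,a+2k+1]$. These occur in $Z$ only at positions $0$ and $a$ modulo $N$, respectively. Hence the legal words are now exactly the factors of
$$W_A=Z[1,\,a+2k]\qquad\text{and}\qquad W_B=Z[a+1,\,N+2k].$$
Both words have length at least $2k+1$.

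Add four *cap* letters, with the phases required by their positions in
$$\vdash_A W_A\dashv_A\qquad\text{and}\qquad\vdash_B W_B\dashv_B.$$
Forbid every pair at distance at most $2k+1$ that involves a cap and occurs in neither of these two words. Both words are legal. We check that every legal word is a factor of one of them.

Left caps can occur only first and right caps only last. Deleting the caps from a legal word leaves a factor $z$ of $W_A$ or $W_B$. A left cap fixes the first $\min(|z|,2k+1)$ letters of $z$. Since $2k$ letters determine a position in $Z$, the word $z$ is a prefix of that cap's word. Likewise, a right cap makes $z$ a suffix of its word.

If both caps are present, then $|z|\ge2k+1$. A suffix of $W_A$ of this length starts in $[1,a]$, and one of $W_B$ starts in $[a+1,N]$. Since $z$ determines its position, the two caps belong to the same word and $z$ is all of it.

*Proof of Lemma 3.6.* Apply Lemma B.1 to this rule set, which has range $K=2k+1$. Let $A$ and $B$ be the runs spelling the two capped words, with a new plain tile bonded to each cap glue. Their lengths are $a+2k+3=\lambda$ and $N-a+2k+3=S_k-\lambda$. The alphabet has at most 808 letters, which gives (a). Each cap occurs in just one legal two-letter word, which gives (b). A run spells a legal word exactly when it occurs in $A$ or $B$, so Lemma B.1 gives (c). Part (d) is the statement about prefixes and suffixes proved above. ∎

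## C Details of the Completion of a Comb

*Proof of Lemma 3.5.* Let $\alpha$ be a proper connected subassembly of the comb $Q$. Let $z$ be a tile of $Q$ outside $\alpha$ that is bonded to $\alpha$. Since the bond graph is a tree, $z$ is bonded to exactly one tile of $\alpha$. We show how to withdraw $z$.

We will move $z$ by at most $Y$ across its line. If $z$ is in a tooth, we will never move it more than 20 pixels east of the last cell of that tooth. Under these conditions, tiles outside its line cannot be hit:

- If $z$ is in a tooth, each tooth lies in a horizontal strip of thickness $E$, and $E+Y\le P$. Tiles in the eastern part have no pixels west of their bodies.
- If $z$ is in an eastern column, each such column lies in a vertical strip of thickness $E$. Tiles in the teeth extend east only to local coordinate $14<E$.

It suffices to displace $z$ by exactly $Y$ across its line. By Lemma 3.4(c), it can then slide away, to the west from a tooth or to the north from a column. By reflection, assume that the line is horizontal. A locked tile in cell $i$ has $x$-coordinates in $[iP-P+7,\ iP+14]$, and a plain tile has them in $[iP,\ iP+6]$.

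*Case 1: $z$ is plain, or neither of its neighbors in the line is a locked tile of $\alpha$.* Then the interval of $z$ is disjoint from those of all tiles of $\alpha$ in the line. Move $z$ straight north by $Y$.

*Case 2: $z$ is locked and is next to a run $u$ of $\alpha$ in its line.* The cell of the line on the other side of $z$, if there is one, is empty, since a tile there would be a second bonded neighbor. The run and $z$ pass, so we follow the motion of Lemma 3.4(b). If $z$ is at the east end of $u$, it moves west and north. If it is at the west end, it moves east and south. In either case it travels at most $|u|P+20$ along the line.

Tiles behind $z$ are at least two cells away, and $z$ never moves closer to them than its starting position. Tiles ahead at distance $|u|+2$ or more are out of reach. The cell of the line at distance $|u|+1$, if there is one, is empty or holds a plain tile. If that cell lies to the east, it is out of reach as well. If it lies to the west, then $z$ has been raised by at least 7 before coming near it, and so clears its body.

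In both cases $z$ reaches a displacement of $Y$ across its line without a collision. Reversing the whole motion attaches $z$ to $\alpha$. ∎
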